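\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\textup{inv}}

\title{A Short Proof of the Cycle Length Theorems\\ for Mallows Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows distribution gives a permutation $\pi\in\Sym_n$ probability
proportional to $q^{\inv(\pi)}$. Gladkich and Peled proved that, for $0<q<1$,
the cycle through any given point has expected length of order
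$\min\{(1-q)^{-2},n\}$, and that the normalized cycle lengths have a
Poisson-Dirichlet limit when $n(1-q)^2\to0$.

We give short, self-contained proofs of both theorems. The upper bound is
obtained by summing a one-step drift inequality, the lower bound by a single
transposition which joins two cycles, and the limit law by sampling finitely
many points.
\end{abstract}

\section{Introduction}

In a uniformly random element of the symmetric group $\Sym_n$, the cycle through
a prescribed point is equally likely to have any length between $1$ and $n$, and
the longest cycles are described in the limit by the Poisson-Dirichlet law. This
note concerns how much of this picture survives when the permutation is biased
towards the identity.

The bias we consider is that of Mallows \cite{M57}. For $0<q<1$ let
\begin{equation}\label{eq:def}
  \mu_{n,q}[\pi]:=\frac{q^{\inv(\pi)}}{Z_{n,q}},\qquad
  \inv(\pi):=|\{(i,j)\mid i<j,\ \pi_i>\pi_j\}|,
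\end{equation}
where $Z_{n,q}$ makes the total mass one. Borodin, Diaconis and Fulman
\cite{BDF10} asked about the cycles of such permutations, and Gladkich and Peled
\cite{GP18} answered with the two theorems below. Our contribution is a simpler
proof of each.

\smallskip
{\bf Notation:} We write $\CC_s$ for the set of points on the cycle of $\pi$
through $s$.

\begin{theorem}[Expected Cycle Length]\label{thm:length}
Let $\pi\sim\mu_{n,q}$ with $n\ge1$ and $0<q<1$, and put
$L:=\min\{(1-q)^{-2},n\}$. Every $1\le s\le n$ satisfies
\[
  10^{-5}L\le\E|\CC_s|\le10L.
\]
\end{theorem}

This is \cite[Theorem 1.1]{GP18}, with explicit constants. The next statement,
\cite[Theorem 1.2]{GP18}, says that when $(1-q)^{-2}$ is much larger than $n$,
the bias has no effect on the limiting lengths of the long cycles.

\begin{theorem}[Poisson-Dirichlet Law]\label{thm:pd}
Let $\pi\sim\mu_{n,q_n}$, where $0<q_n<1$ and $n(1-q_n)^2\to0$, and list its
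cycle lengths as $\ell_1\ge\ell_2\ge\cdots$, padded with zeros. As $n\to\infty$,
the following limits hold in distribution.
\begin{enumerate}
\item[(i)] The sequence $\frac1n(\ell_1,\ell_2,\ldots)$ tends, in the product
topology, to the Poisson-Dirichlet law with parameter one.
\item[(ii)] For every choice of points $1\le s_n\le n$, the ratio
$\frac1n|\CC_{s_n}|$ tends to the uniform law on $[0,1]$.
\end{enumerate}
\end{theorem}

\subsection{Sampling Algorithm}

We use the classical description of $\mu_{n,q}$ by independent ranks. Call a
value \emph{unused} at step $t$ if it is not among $\pi_1,\ldots,\pi_{t-1}$, and
let $R_t$ be the rank of $\pi_t$ among the unused values, the smallest having
rank $1$. The map $\pi\mapsto(R_1,\ldots,R_n)$ is a bijection onto
$\prod_t\{1,\ldots,n-t+1\}$, and $\inv(\pi)=\sum_t(R_t-1)$. The weight
\eqref{eq:def} therefore factorizes, and
\begin{equation}\label{eq:sampling}
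  \Prob[R_t=k\mid\pi_1,\ldots,\pi_{t-1}]=p_tq^{k-1}
  \quad\text{for $1\le k\le n-t+1$},\qquad
  p_t:=\frac{1-q}{1-q^{n-t+1}}.
\end{equation}
Summing over the ranks above $k$ gives
\begin{equation}\label{eq:ranktail}
  \Prob[R_t>k\mid\pi_1,\ldots,\pi_{t-1}]\le q^k\quad\text{for all integers $k\ge0$}.
\end{equation}

\subsection{Relation with earlier work}

\subsubsection{The Proof of Gladkich and Peled}
From \cite{GP18} we keep the diagonal exposure of the permutation, the process
$(\kappa_t)$ which is called there the arc chain, and the probability of closing
a cycle in one step. In particular, Lemma~\ref{lem:closing} and the case $a=b$
of Corollary~\ref{cor:route} appear in essence in \cite[Section 4]{GP18}. We
include their proofs, which take a few lines.

The simplification lies in what follows these facts. For the upper bound,
\cite{GP18} couples the arc chain monotonically to a birth-and-death chain,
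derives tail estimates from the stationary law of that chain, and handles $q$
away from $1$ by a separate study of return times to zero. We replace all of this
by one inequality, valid for every $q$: at each step, either the arc chain drifts
down or the cycle has a good chance to close. Summing it is an instance of
Foster's drift method \cite{F53}. For the lower bound, \cite{GP18} follows two
arcs until they merge, using the tail estimates again. We join the two cycles by
one transposition, whose cost is controlled by the mean of $\kappa_t$.

For Theorem~\ref{thm:pd} we follow \cite{GP18} in revealing all but the last few
values of $\pi$, which are then almost uniformly ordered. We avoid estimating the
lengths of the revealed arcs by using Kingman's principle that a random partition
can be studied through finite samples \cite{K78}. Arratia, Canfield and Hales
\cite{ACH19} prove a Poisson-Dirichlet limit for another permutation model by
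sampling in this way.

\subsubsection{Other Results on Cycles}
Cycle counts of Mallows permutations with fixed $q$ are studied by He \cite{H21}
and by He, M\"uller and Verstraaten \cite{HMV22}. Zhong \cite{Z23} proves
analogues of both theorems when $\inv(\pi)$ is replaced by $\sum_i|\pi_i-i|$,
using a hit and run algorithm. For a family of models with band width $W$, Drogin
and Hern\'andez \cite{DH26} show that cycles are localized at scale $W^3$. Their
argument is related to our Proposition~\ref{prop:join}: they apply a
transposition at the crossings of a level to split a cycle, whereas we apply one
to join two cycles. An adjacent transposition is also used in \cite{GP18}, to
bound the variance of $|\CC_s|$ from below.

\subsection{Reader's Guide}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exposure} derives the
required one-step estimates from \eqref{eq:sampling}.
Theorem~\ref{thm:length} is proved in Section~\ref{sec:length} and
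Theorem~\ref{thm:pd} in Section~\ref{sec:pd}. The only result quoted without
proof is Fact~\ref{fact:uniform}, on uniform permutations, and it is needed only
for Theorem~\ref{thm:pd}.

\section{Notation and Preliminaries}\label{sec:prelim}

\noindent$\bullet$ From now on $\pi\sim\mu_{n,q}$ and $[t]:=\{1,\ldots,t\}$. We
picture $\pi$ as a directed graph with an \emph{arrow} from each $i$ to $\pi_i$.

\smallskip
\noindent$\bullet$ Let $r(i):=n+1-i$. Both $\pi^{-1}$ and $r\circ\pi\circ r$ have
as many inversions as $\pi$, so both have law $\mu_{n,q}$. We refer to these
facts as the \emph{inverse} and \emph{reversal} symmetries. By the latter, $\CC_s$
has the same law as $r(\CC_{n+1-s})$.

\smallskip
\noindent$\bullet$ The numbers $p_t$ increase with $t$. With $m=n-t+1$ we have
$p_t=1/(1+q+\cdots+q^{m-1})$ and $p_t-(1-q)=q^mp_t\le\frac1m$. Hence
\begin{equation}\label{eq:p}
  \max\Big\{1-q,\ \frac1{n-t+1}\Big\}\le p_t\le1-q+\frac1{n-t+1}.
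\end{equation}

\section{The Diagonal Exposure and the Arc Chain}\label{sec:exposure}

Let $\CF_t$ be the $\sigma$-algebra generated by the set of arrows with both ends
in $[t]$, and write $\Prob_t$ and $\E_t$ for conditioning on $\CF_t$. A point
$i\in[t]$ is a \emph{head at time $t$} if $\pi_i>t$, and a \emph{tail at time
$t$} if $\pi_i^{-1}>t$. The heads and tails are determined by $\CF_t$, and there
are
\begin{equation}\label{eq:kappa}
  \kappa_t:=t-|\{i\in[t]\mid\pi_i\le t\}|
\end{equation}
of each. We use two observations repeatedly.
\begin{itemize}
\item The values $\pi_1,\ldots,\pi_{t-1}$ determine $\CF_{t-1}$. The tails at time
$t-1$ are the unused values below $t$, so they are the $\kappa_{t-1}$ smallest
unused values at step $t$.
\item Passing from $\pi$ to $\pi^{-1}$ preserves $\CF_t$ and $\kappa_t$, and
exchanges heads with tails.
\end{itemize}

The first lemma contains everything that we need to know about $(\kappa_t)$. Its
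first inequality is a form of the known bounds on displacements, see \cite{BP15}.

\begin{lemma}\label{lem:kappa}
For $t\in[n]$,
\[
  \E[\kappa_t]\le\frac q{1-q}\qquad\text{and}\qquad
  \E_{t-1}[\kappa_t-\kappa_{t-1}]\le2q^{\kappa_{t-1}}-1.
\]
\end{lemma}

\begin{proof}
Since $\pi_i\le R_i+i-1$, the bound \eqref{eq:ranktail} gives
$\Prob[\pi_i>t]\le q^{t-i+1}$ for $i\le t$. Summing over $i$ proves the first
inequality. Next, by \eqref{eq:kappa},
\[
  \kappa_t-\kappa_{t-1}\le1-\one\{\pi_t<t\}-\one\{\pi_t^{-1}<t\}.
\]
The event $\{\pi_t<t\}$ equals $\{R_t\le\kappa_{t-1}\}$, so
$\Prob_{t-1}[\pi_t<t]\ge1-q^{\kappa_{t-1}}$ by \eqref{eq:ranktail}. The inverse
symmetry gives the same bound for $\Prob_{t-1}[\pi_t^{-1}<t]$.
\end{proof}

\begin{lemma}\label{lem:closing}
Condition on $\CF_{t-1}$, and let $h$ be a head and $w$ a tail at time $t-1$. Then
\[
  q^{2\kappa_{t-1}}p_t^2\le\Prob_{t-1}[\pi_h=t,\ \pi_t=w]\le p_t^2.
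\]
\end{lemma}

\begin{proof}
Let $i$ be the rank of $h$ among the heads and $j$ the rank of $w$ among the
tails. These ranks lie in $[\kappa_{t-1}]$ and are determined by $\CF_{t-1}$. By
\eqref{eq:sampling},
\[
  \Prob[\pi_t=w\mid\pi_1,\ldots,\pi_{t-1}]=p_tq^{j-1}.
\]
The same formula for $\pi^{-1}$ yields $\Prob_{t-1}[\pi_h=t]=p_tq^{i-1}$. As the
event $\{\pi_h=t\}$ is determined by $\pi_1,\ldots,\pi_{t-1}$, the probability in
the lemma equals $p_t^2q^{i+j-2}$.
\end{proof}

If $b\in\CC_a$, the \emph{route} from $a$ to $b$ is the sequence
$a,\pi(a),\ldots,\pi^j(a)=b$ with $j\ge1$ minimal. Let $M(a,b)$ be its largest
point, and set $M(a,b):=\infty$ if $b\notin\CC_a$. Thus $M(s,s)=\max\CC_s$, which
is the only case needed for Theorem~\ref{thm:length}.

\begin{corollary}\label{cor:route}
Let $a,b\in[n]$ and $c:=\max\{a,b\}$. For $c\le t\le n$,
\begin{equation}\label{eq:routeupper}
  \Prob[M(a,b)\le t]\le p_c+\sum_{c<u\le t}p_u^2.
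\end{equation}
Moreover, for $1\le s<t\le n$ the event $\{\max\CC_s\ge t\}$ belongs to
$\CF_{t-1}$, and on it
\begin{equation}\label{eq:routelower}
  \Prob_{t-1}[\max\CC_s=t]\ge(1-q)^2q^{2\kappa_{t-1}}.
\end{equation}
\end{corollary}

\begin{proof}
Let $c<u\le n$. Follow the arrows forward from $a$ and backward from $b$. Let $A$
be the event that both walks leave $[u-1]$. On $A$, let $h$ and $w$ be their
respective last points before they first do so. Then $A$, $h$ and $w$ are
determined by $\CF_{u-1}$, the point $h$ is a head and $w$ is a tail at time
$u-1$, and
\[
  \{M(a,b)=u\}\subseteq A\cap\{\pi_h=u,\ \pi_u=w\}.
\]
Lemma~\ref{lem:closing} gives $\Prob[M(a,b)=u]\le p_u^2$. When $a=b=s$, the
inclusion is an equality and $A=\{\max\CC_s\ge u\}$, so the same lemma and
$p_u\ge1-q$ give \eqref{eq:routelower}.

It remains to show that $\Prob[M(a,b)=c]\le p_c$. By the inverse symmetry we may
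take $c=a$. Starting from $b$, move to the preimage of the current point for as
long as that preimage is smaller than $a$. This procedure depends only on
$\pi_1,\ldots,\pi_{a-1}$. If $M(a,b)=a$ then it stops, and it stops at $\pi_a$. By
\eqref{eq:sampling}, this has conditional probability at most $p_a$.
\end{proof}

\section{Main Theorems}

\subsection{Expected Cycle Length}\label{sec:length}

Here we prove Theorem~\ref{thm:length}.

\smallskip
\noindent{\bf Lower bound:} Two points whose cycles both extend beyond a common
level have a good chance to lie on the same cycle. The precise statement is as
follows.

\begin{proposition}\label{prop:join}
For $1\le s<t\le n$,
\[
  2\,\Prob[t\in\CC_s]\ge e^{-2}-\Prob[\max\CC_s\le t]-\Prob[\max\CC_t\le t].
\]
\end{proposition}

We first deduce that $\E|\CC_s|\ge10^{-5}L$. Since $|\CC_s|\ge1$ we may assume
that $L\ge10^5$, and by the reversal symmetry that $s\le(n+1)/2$. Let
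$s<t\le s+L/1000$. Then $n-t+1\ge n/4$, so \eqref{eq:p} gives
$p_t\le1-q+4/n\le5/\sqrt L$. By \eqref{eq:routeupper},
\[
  \Prob[\max\CC_s\le t]+\Prob[\max\CC_t\le t]\le2p_t+(t-s)p_t^2
  \le\frac{10}{\sqrt L}+\frac{25}{1000}<0.06.
\]
As $e^{-2}>0.13$, the proposition shows that $\Prob[t\in\CC_s]\ge1/100$. This
holds also for $t=s$, hence for at least $L/1000$ values of $t$. Summing over
them gives the lower bound.

\begin{proof}[Proof of Proposition~\ref{prop:join}]
Let $B$ be the set of permutations in which $\CC_s$ and $\CC_t$ are distinct and
each contains a point larger than $t$. For $\pi\in B$, follow the arrows forward
from $s$ and from $t$, and let $h$ and $h'$ be the last points of these walks
before they first leave $[t]$. They are distinct heads at time $t$. Exchange
their images:
\[
  \Phi(\pi):=\pi\circ(h\ h').
\]
The map $\Phi$ has three properties.
\begin{enumerate}
\item[(a)] \emph{The points $s$ and $t$ lie on one cycle of $\Phi(\pi)$.} Indeed,
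exchanging the images of points on two different cycles joins these cycles.
\item[(b)] \emph{It is one-to-one on $B$.} The permutations $\pi$ and $\Phi(\pi)$
have the same arrows inside $[t]$, and these arrows determine $h$ and $h'$.
\item[(c)] \emph{It adds at most $2\kappa_t(\pi)$ inversions.} The exchange alters
the number of inversions by $\pm(1+2N)$, where $N$ counts the $i$ strictly between
$h$ and $h'$ for which $\pi_i$ is between $\pi_h$ and $\pi_{h'}$. Each such $i$
satisfies $i\le t<\pi_i$, so it is another head, and $N\le\kappa_t-2$.
\end{enumerate}
Together with \eqref{eq:def}, they give
\[
  \Prob[t\in\CC_s]\ge\sum_{\pi\in B}\mu_{n,q}[\Phi(\pi)]
  \ge\E[q^{2\kappa_t}\one_B]\ge\E[q^{2\kappa_t}]-\Prob[B^{\mathsf c}].
\]
Jensen's inequality, Lemma~\ref{lem:kappa} and $\log\frac1q\le\frac{1-q}q$ show
that $\E[q^{2\kappa_t}]\ge q^{2q/(1-q)}\ge e^{-2}$. Finally,
\[
  \Prob[B^{\mathsf c}]\le\Prob[t\in\CC_s]+\Prob[\max\CC_s\le t]
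  +\Prob[\max\CC_t\le t].\qedhere
\]
\end{proof}

\noindent{\bf Upper bound:} We bound the distance from $s$ to the top of its
cycle.

\begin{proposition}\label{prop:drift}
For $s\in[n]$,
\[
  \E[\max\CC_s-s]\le\frac{2q}{1-q}+\frac4{(1-q)^2}\le\frac{9}{2(1-q)^2}.
\]
\end{proposition}

By the reversal symmetry, $\E[s-\min\CC_s]$ obeys the same bound. Since
$|\CC_s|\le1+\max\CC_s-\min\CC_s$, we get
$\E|\CC_s|\le1+9(1-q)^{-2}\le10(1-q)^{-2}$. Together with $|\CC_s|\le n$, this is
the upper bound in Theorem~\ref{thm:length}.

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Put $\tau:=\max\CC_s$ and let $s<t\le n$. We combine Lemma~\ref{lem:kappa}, the
inequality $2x-1\le2x^2-\frac12$ and \eqref{eq:routelower}. On the
$\CF_{t-1}$-measurable event $\{\tau\ge t\}$ they give
\[
  \E_{t-1}[\kappa_t-\kappa_{t-1}]\le2q^{2\kappa_{t-1}}-\frac12
  \le\frac2{(1-q)^2}\,\Prob_{t-1}[\tau=t]-\frac12.
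\]
Multiply by $\one\{\tau\ge t\}$, take expectations and sum over $s<t\le n$. The
left-hand side telescopes, and we obtain
\[
  \E[\kappa_\tau-\kappa_s]\le\frac2{(1-q)^2}\,\Prob[\tau>s]-\frac12\,\E[\tau-s].
\]
As $\kappa_\tau\ge0$ and $\E[\kappa_s]\le q/(1-q)$, the first inequality of the
proposition follows. The second holds because $2q(1-q)\le\frac12$.
\end{proof}

\subsection{Poisson-Dirichlet Law}\label{sec:pd}

We turn to Theorem~\ref{thm:pd}. Write $q=q_n$ and $m:=\lceil n^{1/4}\rceil$. The
assumption $n(1-q)^2\to0$ implies that $m^2(1-q)\to0$. We rely on the classical
limit theorem for uniform permutations.

\begin{fact}[Kingman \cite{K77}, Vershik and Shmidt \cite{VS77}]\label{fact:uniform}
Let $W^k$ be the non-increasing sequence of cycle lengths of a uniform element of
$\Sym_k$, divided by $k$ and padded with zeros. As $k\to\infty$, $W^k$ converges
in distribution, in the product topology, to the Poisson-Dirichlet law with
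parameter one.
\end{fact}

Given points $x_1,\ldots,x_k\in[n]$, let $\Pi(x_1,\ldots,x_k)$ be the partition of
$[k]$ in which $i$ and $j$ share a block when $x_i$ and $x_j$ share a cycle of
$\pi$.

\begin{proposition}\label{prop:sample}
Fix $k$. The total variation distance between $\Pi(x_1,\ldots,x_k)$ and the
partition of $[k]$ into the cycles of a uniform element of $\Sym_k$ tends to zero
as $n\to\infty$, uniformly over distinct $x_1,\ldots,x_k\in[n-m]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Fix $k$ and let $x_1,\ldots,x_k$ be uniform in $[n]$, independent of each other
and of $\pi$. With probability tending to one they are distinct and lie in
$[n-m]$.

(i) Let $V^n:=\frac1n(\ell_1,\ell_2,\ldots)$, and let $W^{n,k}$ be the
non-increasing sequence of block sizes of $\Pi(x_1,\ldots,x_k)$, divided by $k$
and padded with zeros. Given $\pi$, the fraction of the $x_i$ which fall on a
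particular cycle of length $\ell$ has mean $\ell/n$ and variance at most
$\ell/(nk)$. Summing over the cycles, and recalling that sorting two vectors does
not increase their Euclidean distance, we find that
\[
  \E\|V^n-W^{n,k}\|_2^2\le\frac1k.
\]
By Proposition~\ref{prop:sample}, $W^{n,k}$ converges in distribution to $W^k$ as
$n\to\infty$. Hence every bounded $1$-Lipschitz function $f$ of finitely many
coordinates satisfies
\[
  \limsup_{n\to\infty}\big|\E f(V^n)-\E f(W^k)\big|\le\frac1{\sqrt k}.
\]
Now let $k\to\infty$ and apply Fact~\ref{fact:uniform}.

(ii) By the reversal symmetry we may assume that $s_n\le(n+1)/2$. Let $N$ be the
number of $i\in[k]$ with $x_i\in\CC_{s_n}$. As above,
$\E[(N/k-|\CC_{s_n}|/n)^2]\le1/k$. In a uniform element of $\Sym_{k+1}$ the cycle
through $1$ has a uniformly distributed length. Thus
Proposition~\ref{prop:sample}, applied to the $k+1$ points $s_n,x_1,\ldots,x_k$,
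shows that $N$ converges in distribution to the uniform law on $\{0,\ldots,k\}$.
Let $k\to\infty$ as in part~(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Reveal the arrows leaving $[n-m]$. They divide $[n]$ into some cycles and $m$
directed paths, one ending at each point larger than $n-m$; a path may be a
single point. Let $G$ be the event that $x_1,\ldots,x_k$ lie on $k$ different
paths. If $G$ fails, then some $x_i$ lies on a revealed cycle, or some $x_j$ comes
after some $x_i$ on one path. In either case $M(x_i,x_j)\le n-m$ for some $i$ and
$j$, possibly equal. By \eqref{eq:routeupper} and \eqref{eq:p},
\[
  \Prob[G^{\mathsf c}]\le k^2\Big(p_{n-m}+\sum_{u\le n-m}p_u^2\Big)
  \le k^2\Big(1-q+2n(1-q)^2+\frac3m\Big)\to0.
\]

Each remaining arrow leads from the end of a path to the start of a path, so these
arrows define a permutation $\sigma$ of the $m$ paths. Points on two paths share a
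cycle of $\pi$ exactly when the paths share a cycle of $\sigma$. Given the
revealed arrows, the $m!$ possible values of $\sigma$ correspond to the values of
$(R_{n-m+1},\ldots,R_n)$. By \eqref{eq:sampling} and \eqref{eq:p}, each of them
has conditional probability at least
\[
  \prod_{t>n-m}p_tq^m\ge\frac{q^{m^2}}{m!}.
\]
The conditional law of $\sigma$ is therefore within total variation distance
$1-q^{m^2}\le m^2(1-q)$ of the uniform law.

Deleting all but $k$ specified elements from the cycles of a uniform permutation
leaves a uniform permutation of those $k$ elements. On $G$ we apply this to the
paths containing $x_1,\ldots,x_k$. The distance in the proposition is thus at most
$\Prob[G^{\mathsf c}]+m^2(1-q)$, which tends to zero.
\end{proof}

\section{Discussion and Open Questions}

\textbf{Further statistics.} Gladkich and Peled also determine the order of the
variance of $|\CC_s|$, of the expected diameter of $\CC_s$ and of the expected
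number of cycles. We have not reproved these further results, apart from the
bound on the diameter which follows from Proposition~\ref{prop:drift}.

\medskip
\textbf{Limiting distributions.} It is conjectured in \cite{GP18} that, when
$q\to1$ and $n(1-q)^2\to\infty$, the variable $(1-q)^2(\max\CC_s-s)$ is
asymptotically exponential for $s$ in the bulk. The proof of
Lemma~\ref{lem:closing} expresses the closing probability exactly in terms of two
ranks, which we only bounded by $\kappa_{t-1}$. A proof of the conjecture along
these lines would require information on the distribution of these ranks.

\medskip
\textbf{Other band models.} The proof of Proposition~\ref{prop:drift} uses a bound
on the mean of $\kappa_t$, a negative drift when $\kappa_t$ is large, and a lower
bound on the closing probability when it is not. Can substitutes for these be
found in models without an exact sampling formula, such as those of \cite{DH26},
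where the conjectured localization length is $W^2$?

\end{document}
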